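\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bd}{\partial}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Zw}{\mathcal{Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\CAT}{CAT}

\title[A short count of closed geodesics in rank one]{A short proof of the
closed geodesic asymptotic for compact rank one locally CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a compact, geodesically complete, locally CAT(0) space of rank one,
other than a graph with commensurable edge lengths. Ricks proved that the number
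of parallel classes of oriented closed geodesics of length at most $t$ is
asymptotic to $e^{ht}/ht$, where $h$ is the topological entropy. We give a short
derivation of this theorem from mixing of the Bowen--Margulis measure, with no
flow boxes and no measure-theoretic entropy.
\end{abstract}

\maketitle

\section{Introduction}

How many closed geodesics of length at most $t$ does a compact space have? For a
negatively curved manifold, Margulis \cite{margulis} showed that the answer is
asymptotic to $e^{ht}/ht$, with $h$ the topological entropy of the geodesic flow.

Once the curvature may vanish, closed geodesics can occur in parallel families,
and each family should be counted once. For rank one manifolds of nonpositive
curvature, Knieper \cite{knieper98,knieper01} found this count up to a bounded
factor, and a preprint of Gunesch \cite{gunesch} states the exact asymptotic.

One may also leave the class of manifolds. For $\CAT(-1)$ spaces, Roblin
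\cite{roblin} deduced equidistribution of orbit points from mixing, and then used
the orbit points to count closed geodesics. Link \cite{link} extended the first
of these steps to rank one $\CAT(0)$ spaces. The closed geodesics of such spaces
were counted up to a bounded factor by Gekhtman and Yang \cite{gy}, and
asymptotically by Ricks \cite{ricks-counting}. The purpose of this paper is to
give a simpler proof of his theorem.

\begin{theorem}[Ricks]\label{main}
Suppose $X$ is a proper, geodesically complete $\CAT(0)$ space, not homothetic to
a tree with integer edge lengths. Suppose $\G$ acts on $X$ by isometries, freely,
properly discontinuously and cocompactly, and some element of $\G$ has a rank one
axis. Then the number $P_t$ of parallel classes of oriented closed geodesics in
$\G \backslash X$ of length at most $t$ satisfies
\[ \lim_{t \to \infty} \frac{P_t}{e^{ht}/ht} = 1, \]
where $h$ is the topological entropy of the geodesic flow of $\G \backslash X$.
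\end{theorem}

The proof in \cite{ricks-counting} uses $\pi$-convergence and mixing to count the
returns of a small product box to itself. To turn returns into closed geodesics,
it needs to know that closed geodesics equidistribute, and for this it appeals to
uniqueness of the measure of maximal entropy. Arguments of the same type are
given in \cite{ckw,wu} for other classes of spaces. We start from the same
background, namely the Bowen--Margulis measure of \cite{ricks-mixing} and a lemma
from Ballmann's book. But we need no boxes, no $\pi$-convergence and no
uniqueness theorem, and we quote no counting or equidistribution result. Entropy
appears only as a name for the critical exponent.

Our route, from mixing to orbit points to axes, is Roblin's. Blayac and Zhu
\cite{bz} followed it to count rank one closed geodesics in Hilbert geometry, and
an application to Hadamard spaces, joint with Picaud, is announced in
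\cite{link}. Two things make the route short here. The first is an exact formula
for correlations (Lemma~\ref{formula}), from which Link's equidistribution
theorem follows in our setting by bounded convergence, without the shadows, cones
and corridors of \cite{roblin,link}. (Correlations of test functions are also
compared with smoothed orbit counts in \cite{elo}, for subgroups of Lie groups.)
The second is an elementary estimate (Proposition~\ref{negligible}) which
disposes of the closed geodesics that bound flat half-planes. It refines the
count of cyclic permutations used in \cite{ck,gy}, by allowing these permutations
to coincide.

The paper runs as follows. After recalling the background, we describe how a
group element behaves as it tends to a typical pair of boundary points. We then
use mixing to count orbit points. From this we count the rank one conjugacy
classes, show that the remaining classes are too few to matter, and conclude.

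\section{Preliminaries}

STANDING HYPOTHESIS: Throughout, $X$ and $\G$ are as in Theorem~\ref{main}. In
particular, $X$ is not a line.

\subsection{Geometry}
See \cite{ballmann,bridson} for the facts in this subsection. Let
$\Xb = X \cup \bd X$ be the visual compactification, and fix $o \in X$. The
geodesic from $x \in X$ to $z \in \Xb$ depends continuously on $(x,z)$. If
$x_n \in X$ tends to $\eta \in \bd X$ and the geodesics from $o$ to $z_n \in \Xb$
pass within bounded distance of $x_n$, then $z_n \to \eta$ too.

Let $SX$ be the space of unit-speed geodesics $v \colon \R \to X$, with the
topology of locally uniform convergence and the flow $(g^t v)(r) = v(r+t)$. Write
$v^\pm \in \bd X$ for the endpoints of $v$. The geodesics with the same ordered
pair of endpoints as $v$ are \emph{parallel} to $v$, and they fill a closed
convex set isometric to a product $Y \times \R$. We say $v$ has \emph{rank one}
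if $Y$ is bounded (equivalently, $v$ bounds no flat half-plane), and \emph{zero
width} if $Y$ is a point. Let $\Reg$ and $\Zw$ be the corresponding sets of pairs
$(v^-,v^+)$, so that $\Zw \subseteq \Reg \subseteq \bd X \times \bd X$.

\begin{lemma}[Lemma III.3.1 in \cite{ballmann}]\label{ballmann}
If $v \in SX$ bounds no flat strip of width $r > 0$, then $v^-$ and $v^+$ have
neighborhoods $U$ and $V$ in $\Xb$ with the following property. Each point of $U$
is joined to each point of $V$ by a geodesic, and every such geodesic passes at
distance less than $r$ from $v(0)$.
\end{lemma}

It follows that $\Reg$ is open in $\bd X \times \bd X$.

The cocycle $b_z(x,y) = d(x,z) - d(y,z)$ extends continuously to $z \in \Xb$. For
$y,z \in \Xb$ put
\[ \rho(y,z) = \sup_{x \in X} \big[ b_y(o,x) + b_z(o,x) \big] \in [0,\infty]. \]
This is twice the Gromov product. By the triangle inequality, the supremum is
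attained at every point $x$ of every geodesic from $y$ to $z$.

Write $\abs{\g} = d(o,\g o)$ and $N(t) = \#\{\g \in \G : \abs{\g} \le t\}$. Each
$\g \ne 1$ has an \emph{axis}, that is, some $a \in SX$ with
$\g a = g^{\ell(\g)} a$, where $\ell(\g) > 0$ is the translation length. All axes
of $\g$ are parallel. We call $\g$ \emph{rank one} if its axes are,
\emph{singular} otherwise, and \emph{primitive} if it is not a proper power.
These terms, and the length $\ell$, apply equally to nontrivial conjugacy
classes, which we simply call \emph{classes}.

Fix $D$ so that the open balls of radius $D$ about the points of $\G o$ cover
$X$. If an axis of $\g$ passes within $D$ of $o$, then
$\abs{\g} \le \ell(\g) + 2D$. Every class contains such an element, so
\begin{equation}\label{crude}
\#\{\text{classes } c : \ell(c) \le t\} \le N(t+2D) < \infty.
\end{equation}

\subsection{Measures}
By Manning's argument \cite{manning}, written out for our spaces in
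\cite[Theorem A]{ricks-entropy}, the entropy $h$ is the critical exponent of the
series $\sum_\g e^{-s\abs{\g}}$. This is the only description of $h$ that we use.
Let $\mu$ be the Patterson--Sullivan measure based at $o$. It is a nonzero finite
Borel measure on $\bd X$ with
\begin{equation}\label{conformal}
d(\g_* \mu)(\xi) = e^{-h b_\xi(\g o, o)} \, d\mu(\xi) \qquad (\g \in \G).
\end{equation}
A zero-width geodesic $v$ is determined by its coordinates $\xi = v^-$,
$\eta = v^+$ and $u = b_{\eta}(o,v(0))$. The \emph{Bowen--Margulis measure} on
$SX$ is carried by these geodesics and is given by
\[ dm = e^{h\rho(\xi,\eta)} \, d\mu(\xi) \, d\mu(\eta) \, du. \]
It is invariant under $\G$, under the flow, and under reversal of geodesics.

\begin{theorem}[\cite{ricks-mixing}, Theorems 1, 2, 4, 5 and Section 4]
\label{background}
We have $h > 0$, and the following hold.
\begin{enumerate}
\item[(a)] For every $\eta \in \bd X$, we have $(\xi,\eta) \in \Reg$ for
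$\mu$-a.e.\ $\xi$.
\item[(b)] The set $\Zw$ has full measure for $\mu \times \mu$.
\item[(c)] The measure induced by $m$ on $\G \backslash SX$ is finite and mixing.
\end{enumerate}
\end{theorem}

Part (a) rephrases the results that $\mu$ has no atoms and that $\mu$-a.e.\ point
is isolated in the Tits metric. Indeed, an isolated point has infinite Tits
distance from all others, and $\Reg$ consists of the pairs at Tits distance
greater than $\pi$.

Scale $\mu$ so that $\G \backslash SX$ has measure $1$. Then (c) says that for
bounded, compactly supported Borel functions $f, f'$ on $SX$,
\begin{equation}\label{mixing}
\lim_{t \to \infty} \sum_{\g \in \G} \int f(v) \, f'(\g^{-1} g^t v) \, dm(v)
= m(f) \, m(f').
\end{equation}

\section{Sending Group Elements to Infinity}

Identify $\g \in \G$ with the point $(\g^{-1} o, \g o)$ of the compact metrizable
space $\Xb \times \Xb$. Thus $\g_n \to (\eta_-,\eta_+)$ means that
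$\g_n^{-1} o \to \eta_-$ and $\g_n o \to \eta_+$.

\begin{lemma}\label{contraction}
Suppose $\g_n \to (\eta_-,\eta_+) \in \bd X \times \bd X$. Then for
$(\mu \times \mu)$-a.e.\ $(\xi,\zeta)$,
\[ \g_n^{-1} \xi \to \eta_-, \qquad \g_n \zeta \to \eta_+, \qquad
\rho(\xi,\g_n \zeta) - \rho(\xi,\g_n o) \to 0. \]
\end{lemma}

\begin{proof}
By Theorem~\ref{background}(a) we may assume that $(\xi,\eta_+)$ and
$(\zeta,\eta_-)$ lie in $\Reg$. By Lemma~\ref{ballmann}, the rays from
$\g_n^{-1} o$ to $\zeta$ pass within bounded distance of $o$. So the rays from
$o$ to $\g_n \zeta$ pass within bounded distance of $\g_n o$, and
$\g_n \zeta \to \eta_+$. In the same way, $\g_n^{-1} \xi \to \eta_-$.

For the last claim, we check that $\rho(\xi,z_n) \to \rho(\xi,\eta_+) < \infty$
whenever $z_n \to \eta_+$ in $\Xb$. By Lemma~\ref{ballmann}, the suprema defining
these numbers are attained in one compact ball for all large $n$. On this ball,
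$b_{z_n}(o,\cdot) \to b_{\eta_+}(o,\cdot)$ uniformly.
\end{proof}

The next statement is a zero-width form of Ballmann's closing lemma
\cite[Lemma III.3.2]{ballmann}.

\begin{lemma}\label{closing}
Suppose $v$ has zero width and $\g_n \to (v^-,v^+)$. Let $a_n$ be any axis of
$\g_n$. Then $a_n \to v$ after shifting parameters, $\g_n$ has rank one for large
$n$, and
\[ \abs{\g_n} - \ell(\g_n) \to \rho(v^-,v^+). \]
\end{lemma}

\begin{proof}
Let $x = v(0)$ and $d_n = d(x,a_n(\R))$. Suppose $d_n \ge r > 0$ along a
subsequence. The closed $(d_n - r)$-neighborhood $C_n$ of $a_n(\R)$ is convex and
$\g_n$-invariant, and its nearest point $y_n$ to $x$ has $d(x,y_n) = r$. The
segment from $\g_n^{-1} y_n$ to $\g_n y_n$ lies in $C_n$, so it stays at distance
at least $r$ from $x$. But its ends tend to $v^-$ and $v^+$, contrary to
Lemma~\ref{ballmann}.

Hence we may arrange that $a_n(0) \to x$. Since
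$a_n(\pm\ell(\g_n)) = \g_n^{\pm 1} a_n(0) \to v^\pm$, we get $a_n \to v$. As
$\Reg$ is open, $\g_n$ is eventually rank one. Finally,
$\ell(\g_n) = d(x,\g_n x) + o(1)$, and
\[ \abs{\g_n} - d(x,\g_n x) = b_{\g_n o}(o,x) + b_{\g_n^{-1} x}(o,x)
\to \rho(v^-,v^+). \qedhere \]
\end{proof}

\section{Counting Orbit Points}

We will show that the measures
\[ M_t = e^{-ht} \sum_{\g \in \G} \delta_{(\g^{-1} o, \, \g o, \, \abs{\g} - t)}
\qquad \text{converge to} \qquad
M = \mu \times \mu \times e^{hs} \, ds \]
on $\Xb \times \Xb \times \R$. The idea is to choose the functions in
\eqref{mixing} so that its sum matches $M_t$ term by term.

\subsection{Test Functions}
Fix a continuous function $\theta \ge 0$ on $\bd X \times \bd X$, with compact
support in $\Reg$, such that
\begin{equation}\label{theta}
\int \theta(\xi,\eta) \, d\mu(\xi) = 1 \qquad \text{for every } \eta \in \bd X.
\end{equation}
To find one, note that by Theorem~\ref{background}(a), each $\eta$ belongs to a
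pair $(\xi,\eta) \in \Reg$ with $\xi$ in the support of $\mu$. For a bump
function at this pair, the integral in \eqref{theta} is positive near $\eta$. Add
finitely many such bumps to make the integral positive everywhere, and divide by
it.

Given $p,q \in C(\Xb)$ and $\chi,\psi \in C_c(\R)$, define
\begin{align*}
f_{q,\chi}(v) &= \theta(v^-,v^+) \, e^{-h\rho(v^-,v^+)} \, q(v^+) \,
  \chi\big(b_{v^+}(o,v(0))\big), \\
J_t(\g) &= e^{ht} \int f_{q,\chi}(v) \, f_{p,\psi}(v') \, dm(v),
  \qquad \text{where } v'(r) = \g^{-1} v(t-r), \\
\Phi(y,z,s) &= p(y) \, q(z) \, e^{-hs} \, (\chi * \psi)(s).
\end{align*}
By Lemma~\ref{ballmann} and compactness, all geodesics with
$\theta(v^-,v^+) \ne 0$ meet a fixed ball. So the bounded function $f_{q,\chi}$
has compact support, and $m(f_{q,\chi}) = \mu(q) \int \chi$ by \eqref{theta}.
Since $v'$ is the reverse of $\g^{-1} g^t v$, \eqref{mixing} gives
\begin{equation}\label{sum}
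\lim_{t \to \infty} e^{-ht} \sum_{\g \in \G} J_t(\g)
= \mu(p) \, \mu(q) \int \chi \int \psi = M(\Phi).
\end{equation}

\begin{lemma}\label{formula}
With $L = \abs{\g} + \rho(\xi,\g\zeta) - \rho(\xi,\g o)$, we have
\[ J_t(\g) = \iint \theta(\xi,\g\zeta) \, \theta(\zeta,\g^{-1}\xi) \,
\Phi(\g^{-1}\xi, \, \g\zeta, \, L-t) \, d\mu(\xi) \, d\mu(\zeta). \]
\end{lemma}

\begin{proof}
Let $v$ have coordinates $(\xi,\eta,u)$, and put $\zeta = \g^{-1}\eta$ and
$x = v(0)$. Then $v'$ has coordinates $(\zeta,\g^{-1}\xi,u')$, where
$u' = b_\xi(\g o,x) - t$. Evaluating $\rho$ on geodesics, we find
\begin{align*}
\rho(\xi,\eta) &= b_\xi(o,x) + b_\eta(o,x), \\
\rho(\xi,\g o) &= b_\xi(o,\g o) + \abs{\g}, \\
\rho(\zeta,\g^{-1}\xi) &= b_\xi(\g o,x) + b_\eta(\g o,x).
\end{align*}
The first two lines give $L = b_\eta(o,x) + b_\xi(\g o,x)$, and therefore
\[ L = u + u' + t = b_\eta(o,\g o) + \rho(\zeta,\g^{-1}\xi). \]
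By \eqref{conformal}, $d\mu(\eta) = e^{-h b_\eta(o,\g o)} \, d\mu(\zeta)$. Hence
$f_{q,\chi}(v) \, f_{p,\psi}(v') \, dm(v)$ equals
\[ \theta(\xi,\g\zeta) \, \theta(\zeta,\g^{-1}\xi) \, p(\g^{-1}\xi) \,
q(\g\zeta) \, e^{-hL} \, \chi(u) \, \psi(L-t-u) \, du \, d\mu(\xi) \,
d\mu(\zeta). \]
Integrate in $u$ and multiply by $e^{ht}$.
\end{proof}

\begin{corollary}\label{termwise}
As $\abs{\g} \to \infty$, we have
$J_t(\g) - \Phi(\g^{-1} o, \g o, \abs{\g} - t) \to 0$, uniformly in $t$.
\end{corollary}

\begin{proof}
By compactness it is enough to consider
$\g_n \to (\eta_-,\eta_+) \in \bd X \times \bd X$ and arbitrary $t_n$. Apply
Lemma~\ref{contraction} to the integrand in Lemma~\ref{formula}. Almost
everywhere, the product of the first two factors tends to
$\theta(\xi,\eta_+) \, \theta(\zeta,\eta_-)$, which has integral $1$ by
\eqref{theta}. Since $\Phi$ is uniformly continuous, the third factor is almost
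everywhere $\Phi(\g_n^{-1} o, \g_n o, \abs{\g_n} - t_n) + o(1)$. The claim follows
by bounded convergence.
\end{proof}

\subsection{Equidistribution}
The following is a form of \cite[Theorem B]{link}.

\begin{proposition}\label{orbit}
\begin{enumerate}
\item[(a)] There is $C$ such that $N(t) \le C e^{ht}$ for all $t \in \R$.
\item[(b)] Let $F \colon \G \times \R \to \R$ be bounded, with $F(\g,s) = 0$ for
$s$ above some constant. Suppose that for $M$-a.e.\ $(\xi,\eta,s)$ we have
$F(\g_n,s_n) \to F_\infty(\xi,\eta,s)$ whenever $\g_n \to (\xi,\eta)$ and
$s_n \to s$. Then
\[ \lim_{t \to \infty} e^{-ht} \sum_{\g \in \G} F(\g,\abs{\g} - t)
= \int F_\infty \, dM. \]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $p = q = 1$, and $\chi,\psi \ge 0$ such that $\Phi \ge 2$ for
$\abs{s} \le 1$. Then $J_t \ge 0$. For large $t$, Corollary~\ref{termwise} gives
$J_t(\g) \ge 1$ whenever $t - 1 \le \abs{\g} \le t$. By \eqref{sum} there are
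$O(e^{ht})$ such $\g$. As $h > 0$, summing a geometric series proves (a).

(b) Now let $p,q,\chi,\psi$ be arbitrary. Because the test functions have compact
support, both terms in Corollary~\ref{termwise} vanish unless $\abs{\g} - t$ lies
in a fixed bounded interval. By (a) this leaves $O(e^{ht})$ elements $\g$, so
\eqref{sum} and Corollary~\ref{termwise} give $M_t(\Phi) \to M(\Phi)$.

Every function in $C_c(\Xb \times \Xb \times \R)$ is a uniform limit of linear
combinations of such $\Phi$, supported in a common compact set: use the
Stone--Weierstrass theorem, and let $\psi$ run through an approximate identity.
Moreover, $M_t\{s \le r\} \le C e^{hr}$ for all $r$ and $t$, by (a). Hence
$M_t \to M$ on all bounded continuous functions that vanish for large $s$.

The measures $M_t$, and so also $M$, are carried by the closure of
$\G \times \R$. Let $F_*$ and $F^*$ be the lower and upper semicontinuous
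envelopes of $F$ on this closure. The portmanteau theorem gives
\[ M(F_*) \le \liminf_{t \to \infty} M_t(F) \le \limsup_{t \to \infty} M_t(F)
\le M(F^*), \]
and $F_* = F^* = F_\infty$ almost everywhere by hypothesis.
\end{proof}

\section{Counting Rank One Classes}

Let $\g$ have rank one, and let $Y \times \R$ be the union of the geodesics
parallel to its axes. The subgroup of $\G$ fixing both endpoints of these
geodesics preserves the line $a_\g$ over the circumcenter of $Y$. It acts on this
line freely and discretely by translations, so it is infinite cyclic. Let $\g_0$
be the generator with $\g = \g_0^k$, $k \ge 1$. Then $a_\g$ is an axis of $\g$,
and $a_{\sigma\g\sigma^{-1}} = \sigma a_\g$ up to a shift of parameter. Anything
commuting with $\g$ permutes its axes, so the centralizer of $\g$ is
$\langle \g_0 \rangle$. In particular, $\g$ is primitive if and only if
$\g = \g_0$. For the class $c$ of $\g$, put $\ell_0(c) = \ell(\g_0)$.

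\begin{proposition}\label{regular}
As $t \to \infty$,
\[ \sum_{c \text{ rank one}, \ \ell(c) \le t} \ell_0(c) \sim \frac{e^{ht}}{h}. \]
\end{proposition}

\begin{proof}
Choose a continuous $\varphi \colon X \to [0,1]$, vanishing outside the ball of
radius $D$ about $o$, with $\sum_{\sigma \in \G} \varphi(\sigma x) = 1$ for all
$x$. Then $w(v) = \int_\R \varphi(v(r)) \, dr$ is a continuous, flow-invariant
function on $SX$, bounded by $2D$. For the class $c$ of a rank one element $\g$,
\[ \sum_{\g' \in c} w(a_{\g'})
= \sum_{\sigma \in \G / \langle \g_0 \rangle} w(\sigma a_\g)
= \sum_{\sigma \in \G} \int_0^{\ell(\g_0)} \varphi(\sigma a_\g(r)) \, dr
= \ell_0(c). \]
So the sum to be estimated is $\sum_\g F(\g,\abs{\g} - t)$, where
\[ F(\g,s) = \begin{cases}
w(a_\g) & \text{if $\g$ has rank one and } s \le \abs{\g} - \ell(\g), \\
0 & \text{otherwise.}
\end{cases} \]
If $w(a_\g) \ne 0$ then $\abs{\g} - \ell(\g) \le 2D$, so $F$ vanishes for
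$s > 2D$. For $(\xi,\eta) \in \Zw$, let $v_{\xi\eta}$ be a geodesic from $\xi$ to
$\eta$. By Lemma~\ref{closing} and Theorem~\ref{background}(b),
Proposition~\ref{orbit}(b) applies, with $F_\infty(\xi,\eta,s)$ equal to
$w(v_{\xi\eta})$ for $s < \rho(\xi,\eta)$ and to $0$ for $s > \rho(\xi,\eta)$.
Finally,
\[ \int F_\infty \, dM
= \frac{1}{h} \iint w(v_{\xi\eta}) \, e^{h\rho(\xi,\eta)} \, d\mu(\xi) \, d\mu(\eta)
= \frac{1}{h} \int \varphi(v(0)) \, dm(v) = \frac{1}{h}, \]
because the last integral is the total measure of $\G \backslash SX$.
\end{proof}

\section{Discarding Singular Classes}

For $E \subseteq \G$ let $N_E(t) = \#\{\g \in E : \abs{\g} \le t\}$, and call $E$
\emph{negligible} if $N_E(t) = o(e^{ht})$.

\begin{lemma}\label{singular}
The set $E$ of singular elements is negligible.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{orbit}(b) to the indicator function of
$E \times (-\infty,0]$. By Lemma~\ref{closing} and Theorem~\ref{background}(b),
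we may take $F_\infty = 0$.
\end{proof}

In passing from elements to classes we must gain a factor of $t$. Moving the base
point around a closed geodesic of length $t$ gives about $t$ representatives of
its class, but these need not be distinct: in a flat torus they all coincide. The
remedy is that a coincidence forces the representative to begin with a square
$\alpha^2$. The proportion of elements that do so is $O(e^{-2h\abs{\alpha}})$,
which is summable over $\alpha$.

\begin{proposition}\label{negligible}
If $E \subseteq \G \smallsetminus \{1\}$ is negligible and invariant under
conjugation, then
\[ \sum_{c \subseteq E, \ \ell(c) \le t} \ell(c) = o(e^{ht}). \]
\end{proposition}

\begin{proof}
It suffices to show that there are $o(e^{ht})$ pairs $(c,j)$, where
$c \subseteq E$ is a class of length $\ell = \ell(c) \le t$ and $j$ is an integer
in $[0,\ell/2]$. For each $c$, fix a representative $\g$ with an axis $a$, and
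choose $\sigma_j \in \G$ with $d(\sigma_j o, a(j)) \le D$. The conjugates
$\g_j = \sigma_j^{-1} \g \sigma_j$ lie in $E$ and satisfy
$\abs{\g_j} \le t + 2D$.

Given $(c,j)$, let $i \ge 0$ be the least index with $\g_i = \g_j$, and put
\[ \beta = \g_i = \g_j, \qquad \alpha = \sigma_i^{-1} \sigma_j, \qquad
k = j - i, \qquad v(r) = \sigma_i^{-1} a(i+r). \]
Then $\alpha$ commutes with $\beta$, and $v$ is an axis of $\beta$ with
$d(o,v(0)) \le D$ and $d(\alpha o,v(k)) \le D$. In particular, $k$ is within $2D$
of $\abs{\alpha}$. As $\beta$ determines $c$ and $i$, the map
$(c,j) \mapsto (\alpha,\beta)$ is at most $(4D+1)$-to-one.

Since $\alpha v$ is also an axis of $\beta$, the convex function
$r \mapsto d(\alpha v(r), v(r+k))$ is periodic, hence constant. Its value at
$r = 0$ is at most $2D$. Taking $r = k$, we obtain $d(\alpha^2 o, v(2k)) \le 3D$.
Since $2k \le \ell$ and $d(v(\ell),\beta o) \le D$, it follows that
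\[ \abs{\alpha^{-2} \beta} \le \ell - 2k + 4D \le t - 2\abs{\alpha} + 8D. \]
So a given $\alpha$ occurs with at most $N(t - 2\abs{\alpha} + 8D)$ elements
$\beta$, and also with at most $N_E(t+2D)$. By Proposition~\ref{orbit}(a),
\[ e^{-ht} \, \#\{(c,j)\} \le (4D+1) \sum_{\alpha \in \G}
\min \big\{ e^{-ht} N_E(t+2D), \ C e^{8hD} e^{-2h\abs{\alpha}} \big\}. \]
Each term tends to $0$ as $t \to \infty$, and
$\sum_\alpha e^{-2h\abs{\alpha}} < \infty$ because $2h > h$. By dominated
convergence, the sum tends to $0$.
\end{proof}

\section{Finishing the Count}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal{C}$ be either the set of all classes or the set of primitive rank
one classes. Let $n(t)$ be the number of $c \in \mathcal{C}$ with
$\ell(c) \le t$, and let $S(t)$ be the sum of their lengths.

First, $P_t$ lies between the two values of $n(t)$. Indeed, an oriented closed
geodesic lifts to an axis, and so determines a class of the same length. Closed
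geodesics with the same class have parallel lifts, which gives the upper bound.
On the other hand, every primitive rank one class comes from a closed geodesic
traversed once. Distinct such classes give nonparallel geodesics, because $\g_0$
is determined by the ordered endpoints of its axes. This gives the lower bound.
(Thus it is immaterial whether iterates are counted separately in $P_t$.)

Next, a nonprimitive class of length at most $t$ is a power of a class of length
at most $t/2$. The exponent is $O(t)$, since \eqref{crude} shows that there is a
shortest class. By \eqref{crude} and Proposition~\ref{orbit}(a), these
nonprimitive classes have total length $O(t^2 e^{ht/2})$. The singular classes of
length at most $t$ have total length $o(e^{ht})$, by Lemma~\ref{singular} and
Proposition~\ref{negligible}. Since $\ell_0(c) \le \ell(c)$, with equality for
primitive $c$, Proposition~\ref{regular} gives $S(t) \sim e^{ht}/h$ for both
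choices of $\mathcal{C}$.

Finally,
\[ \frac{S(t)}{t} \le n(t) \le \frac{S(t)}{t - \sqrt{t}} + n(t - \sqrt{t}). \]
By \eqref{crude} and Proposition~\ref{orbit}(a), the last term is
$O(e^{ht - h\sqrt{t}}) = o(e^{ht}/t)$. Hence $n(t) \sim e^{ht}/ht$ in both cases,
and so $P_t \sim e^{ht}/ht$.
\end{proof}

\begin{remark}
In \cite{ricks-counting} the same asymptotic is obtained for the classes having
an axis in a given nonempty open set $U \subseteq SX$. This also follows from the
above. The quotient of $m$ is ergodic and has full support \cite{ricks-mixing},
so almost every flow line meets $\G U$. As in Lemma~\ref{singular}, the
nontrivial elements with no axis in $\G U$ then form a negligible set, and
Proposition~\ref{negligible} discards their classes. That proposition gives only
the bound $o(e^{ht}/t)$ on the number of discarded classes. We neither use nor
reprove the fact that the singular classes have a smaller exponential growth
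rate.
\end{remark}

\end{document}
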